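\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremI}{Theorem}
\newtheorem{corollaryI}[theoremI]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
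\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Rs}{\tilde{X}}
\newcommand{\dc}{\omega_Y^{\bullet}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\NBl}{\mathrm{NBl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Blow-ups of surface singularities at reflexive modules]{The blow-ups of an arbitrary normal surface singularity at reflexive modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13C14, 14B05, 14E16, 32S25}

\begin{abstract}
The Raynaud--Gruson blow-up of a normal surface singularity $X$ at a reflexive module $M$ is known to be normal when $X$ is rational, and when $X$ is Gorenstein and $M$ is special. We prove that it is normal for every special module on every normal surface singularity, in any characteristic. In fact a weaker condition on the first Chern class of $M$ suffices, and this condition is optimal. In particular, $X$ is rational if and only if all its blow-ups at reflexive modules are normal. We also determine which modifications of $X$, normal or not, are blow-ups at reflexive modules. The minimal resolution is always one of them. Finally, we extend the special McKay correspondence to all normal surface singularities, and work it out for cones over curves.
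\end{abstract}
\maketitle

\section{Introduction}
Let $X=\Spec R$ be a normal surface singularity with closed point $x$, and let $M$ be a reflexive, or equivalently maximal Cohen--Macaulay, $R$-module. The ground field is algebraically closed of any characteristic. By Raynaud and Gruson~\cite{RG}, there is a smallest proper birational model $\Bl_M(X)\to X$ on which $M$ becomes locally free modulo torsion. This article is about two questions: which models arise in this way, and when are they normal?

For rational singularities both answers are known. Gustavsen and Ile~\cite{GI} proved that the blow-ups at reflexive modules are exactly the partial resolutions dominated by the minimal resolution; see also Hara, Sawada and Yasuda~\cite{HSY}. For general $X$, Romano-Vel\'azquez~\cite[Theorem~1]{Ro} described the normalization $\NBl_M(X)$ of $\Bl_M(X)$ by means of the first Chern class of the full sheaf of $M$. He also proved that $\Bl_M(X)$ is normal if $X$ is Gorenstein and $M$ is \emph{special} in the sense of~\cite{BoRo}; see~\cite[Theorem~2]{Ro}. Non-normal examples on some simple elliptic singularities were found by computer in~\cite{HSY,Ro}.

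We treat both questions with no hypothesis on $X$. For a prime divisor $E$ over $x$, let $a(E)$ be the least order along $E$ of an element of the dualizing module $\omega_R$. Over $\mathbb{C}$, this is the least order along $E$ of a holomorphic $2$-form on $U:=X\setminus\{x\}$. Our first result classifies the blow-ups (Theorems~\ref{th:all} and~\ref{th:partial}, Corollary~\ref{cor:min}):

\begin{theoremI}\label{thI:which}
Let $X$ be a normal surface singularity and $f\colon Y\to X$ a modification.
\begin{enumerate}
\item $Y$ is the blow-up of $X$ at a reflexive module if and only if the identity of $\omega_U$ extends to a morphism $f^!\omega_R\to\omega_R\cdot\OO_Y$ in the derived category which induces zero on $H^1(Y,-)$.
\item If $Y$ is normal, this holds if and only if $a(E)\le 0$ for every exceptional curve $E$ of $Y$.
\item The minimal resolution of $X$ is the blow-up at a reflexive module.
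\end{enumerate}
\end{theoremI}

Our main result concerns normality (Theorem~\ref{th:normal}). We write $p_g$ for the geometric genus of $X$.

\begin{theoremI}\label{thI:normal}
Let $X$ be a normal surface singularity and $M$ a non-free reflexive module of rank $r$. Let $\cM$ be its full sheaf on the minimal adapted resolution $\Rs$, and put $Y=\NBl_M(X)$. The following are equivalent:
\begin{enumerate}
\item $h^1(\Rs,\cM)=rp_g$;
\item $a(E)=0$ for every exceptional curve $E\subset\Rs$ with $c_1(\cM)\cdot E\ne0$;
\item $H^1(Y,\OO_Y)=0$;
\item $\Bl_N(X)$ is normal for every reflexive module $N$ with $\NBl_N(X)=Y$.
\end{enumerate}
Special modules satisfy these conditions. In particular, the blow-up of any normal surface singularity at a special module is normal.
\end{theoremI}

The conditions hold for all reflexive modules when $X$ is rational, and exactly for the special ones when $X$ is Gorenstein. So Theorem~\ref{thI:normal} contains the normality theorems of~\cite{GI} and~\cite{Ro}. It cannot be improved by using the rank and the first Chern class: whenever (2) fails, $Y$ is the normalization of both a normal and a non-normal blow-up, at modules with the same rank and the same determinant in $\mathrm{Pic}(Y)$ (Remark~\ref{rem:sharp}). We also obtain the converse of the normality theorem of Gustavsen and Ile (Corollary~\ref{cor:rational}):

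\begin{corollaryI}
A normal surface singularity is rational if and only if its blow-up at every reflexive module is normal.
\end{corollaryI}

The McKay correspondence of Artin and Verdier~\cite{AV} was extended to special modules by Wunram~\cite{Wu} for rational singularities, and by Fern\'andez de Bobadilla and Romano-Vel\'azquez~\cite{BoRo} for Gorenstein singularities (see also \cite[Corollary~3]{Ro}). Both are cases of the following statement (Corollary~\ref{cor:mckay}):

\begin{corollaryI}
For any normal surface singularity $X$, the following sets are in bijection:
\begin{enumerate}
\item the isomorphism classes of non-free indecomposable special modules;
\item the prime divisors $E$ over $x$ with $a(E)=0$;
\item the partial resolutions $Y\to X$ with irreducible exceptional curve and $\omega_Y=\omega_R\cdot\OO_Y$.
\end{enumerate}
The rank of the module attached to $E$ is the order of the maximal ideal along $E$.
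\end{corollaryI}

Condition (1) of Theorem~\ref{thI:normal} is an analogue for modules of the notion of $p_g$-ideal of Okuma, Watanabe and Yoshida~\cite{OWY}, and the cycle $-\sum a(E)E$ is used in~\cite{OWY2}. The passage from (3) to normality is the argument of Lipman~\cite{Li} that is applied to rational singularities in~\cite{GI,HSY}. Our construction of special modules follows~\cite{Wu,VdB,BoRo}. The main new points are Theorem~\ref{thI:which}, the proof that specialty forces (3) without a Gorenstein form, and the construction of non-normal blow-ups by pinching an exceptional curve.

The paper is organized as follows. In \S~\ref{sec:pre} we collect what we need on blow-ups, duality and degeneracy divisors. In \S~\ref{sec:which} we prove Theorem~\ref{thI:which}. In \S~\ref{sec:normal} we prove Theorem~\ref{thI:normal} and its corollaries. In \S~\ref{sec:cones} we give examples.

\section{Preliminaries}\label{sec:pre}
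In this section we fix notation and prove three lemmas. We use Grothendieck duality and local duality freely; see~\cite{Har}.

\subsection{Setting and notation}\label{ss:setting}
Let $k$ be an algebraically closed field. Throughout, $(R,\mm)$ is a singular normal local $k$-algebra of dimension two with residue field $k$, which is either complete or the local ring of a complex analytic germ. Thus $R$ is excellent and Henselian. We denote its fraction field by $K$, and put $X=\Spec R$ and $U=X\setminus\{x\}$.

A \emph{modification} is a proper birational morphism $f\colon Y\to X$, with $Y$ integral, which is not an isomorphism. It is a \emph{partial resolution} if $Y$ is normal. We write $j\colon U\to Y$ for the inclusion and $F$ for the reduced fibre over $x$. The components of the curve $F$ are the \emph{exceptional curves}. Coherent sheaves on $Y$ have finite-dimensional $H^1$ and no $H^2$. A closed subscheme of $Y$ which meets $F$ in a finite set is finite over $X$, hence affine; it is empty if it misses $F$. A line bundle is ample if and only if it has positive degree on every exceptional curve.

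Let $y$ be a closed point lying on only one exceptional curve $E$, and let $z\in\OO_{Y,y}$ vanish at $y$ but not on $E$. As $R$ is Henselian, $D=\Spec\OO_{Y,y}/(z)$ is finite over $X$. It is a Cartier divisor on $Y$ meeting $F$ only at $y$. Summing such divisors shows that every modification is projective. The numbers $h^1(\OO_Y(nD))$ do not increase with $n$, and once they are constant $\OO_Y(nD)$ is globally generated. If $Y$ is normal, we get a contraction
\[
Y\to Y_E
\]
onto a partial resolution whose only exceptional curve is the birational image of $E$. By Zariski's main theorem, $Y_E$ depends only on the divisorial valuation $E$.

\subsection{Blowing up at reflexive modules}
Let $M$ be a reflexive $R$-module of rank $r$. For a modification $Y$ put $M_Y:=f^*M/\mathrm{tor}$. This sheaf is globally generated, and $H^0(Y,M_Y)=M$. It is locally free if and only if $Y$ dominates $\Bl_M(X)$. We use two descriptions of $\Bl_M(X)$; see~\cite{OZ,Vi}.
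\begin{itemize}
\item If $V\subset M$ is a finite-dimensional $k$-subspace generating $M$, then $\Bl_M(X)$ is the closure of $U$ in the product of $X$ with the Grassmannian of rank $r$ quotients of $V$.
\item $\Bl_M(X)$ is the blow-up at the fractional ideal $\|M\|:=(\bigwedge^rM)/\mathrm{tor}$.
\end{itemize}
In particular, $\det M_Y$ is ample when $Y$ is $\Bl_M(X)$ or its normalization $\NBl_M(X)$.

\subsection{Full sheaves and special modules}
The \emph{full sheaf} of $M$ on a resolution $\pi\colon\Rs\to X$ is $\cM=(\pi^*M)^{\vee\vee}$. The \emph{minimal adapted resolution} is the smallest one on which $\cM$ is globally generated, that is, equal to $M_{\Rs}$. It dominates $\NBl_M(X)$, and the curves which are not contracted are those with $c_1(\cM)\cdot E\neq0$. This is \cite[Theorem~1]{Ro}; in any characteristic it follows from the ampleness just noted.

\begin{definition}[\cite{BoRo}]
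The module $M$ is \emph{special} if $h^1(\Rs,\cM^\vee)=rp_g$ on every resolution.
\end{definition}

Let $h\colon\Rs\to Y$ be a resolution of a partial resolution, and $\cE$ a locally free sheaf of rank $r$ on $Y$. The Leray spectral sequence gives
\begin{equation}\label{eq:leray}
h^1(\Rs,h^*\cE)-rp_g=h^1(Y,\cE)-r\,h^1(Y,\OO_Y).
\end{equation}
The next lemma is a form of the fact, due to~\cite{BoRo}, that specialty can be tested on one adapted resolution.

\begin{lemma}\label{lem:special}
Let $Y$ be a partial resolution with $M_Y$ locally free. Then $M$ is special if and only if $h^1(Y,M_Y^\vee)=r\,h^1(Y,\OO_Y)$.
\end{lemma}
\begin{proof}
Necessity follows from \eqref{eq:leray}. Conversely, let $\Rs_1$ be a resolution, and choose a resolution $\sigma\colon\Rs_2\to\Rs_1$ dominating $Y$. Let $\cM_1,\cM_2$ be the full sheaves. By adjunction $\sigma_*\cM_2^\vee=\cM_1^\vee$, so $h^1(\cM_1^\vee)\le h^1(\cM_2^\vee)=rp_g$. On the other hand, $r$ general elements of $M$ give an injection $\cM_1^\vee\to\OO_{\Rs_1}^r$ whose cokernel has affine support. Hence $h^1(\cM_1^\vee)\ge rp_g$.
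\end{proof}

\subsection{Duality}
Let $f\colon Y\to X$ be a modification and $\dc:=f^!\omega_R$. This complex restricts to $\omega_U$ on $U$. Its only cohomology sheaves are $\omega_Y$ in degree $0$, which is torsion-free and satisfies $S_2$, and a sheaf $\cH$ of finite length in degree $1$. The sheaf $\cH$ vanishes if and only if $Y$ is Cohen--Macaulay. Put
\[
\cJ:=j_*\omega_U,\qquad \cW=\cW_Y:=\omega_R\cdot\OO_Y\subset\cJ .
\]
Note that $\omega_Y\subset\cJ$ and $H^0(\cW)=H^0(\cJ)=\omega_R$.

\begin{definition}
Let $E$ be an exceptional curve of a partial resolution $Y$, with generic point $\eta$ and uniformizer $t$. The integer $a(E)$ is defined by $\cW_\eta=t^{a(E)}\omega_{Y,\eta}$. It depends only on the valuation $E$.
\end{definition}

Represent $\dc$ by its residual complex $\cI^0\to\cI^1\to\cI^2$, in which $\cI^p$ is the sum of the injective hulls of the points of codimension $p$. The subcomplex supported on $F$ is $\cI^1_F\to\cI^2$, where $\cI^1_F$ is the sum over the generic points of $F$. Put
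\[
\cD:=\ker(\cI^1_F\to\cI^2).
\]
A local section of $\cD$ is determined by its germs at the generic points of $F$. The sheaf $\cJ$ is the inverse image of $\cI^1_F$ in $\cI^0$, so the differential induces a map $\rho\colon\cJ\to\cD$. One may think of $\rho$ as taking the polar part of a $2$-form along $F$. We write $(-)^*$ for the $k$-dual.

\begin{lemma}\label{lem:dual}
Let $Y$ be a modification.
\begin{enumerate}
\item Let $\cF$ be a bounded complex with coherent cohomology whose restriction to $U$ is a sheaf. There is an exact sequence, functorial in $\cF$,
\[
\Hom(\cF,\dc)\to\Hom(\cF|_U,\omega_U)\to H^1(Y,\cF)^*.
\]
If $\cF$ is a coherent sheaf, then $H^1(Y,\cF)^*\cong\Hom(\cF,\cD)$ functorially.
\item The maps $H^0(\cD)\to H^1(\dc)$, $H^0(\cD)\to H^0(\cH)$ and $H^0(\rho\cJ)\to H^1(\omega_Y)$ are surjective. The inclusion of $[\cJ\to\cD]$ in $\cI^\bullet$ is a quasi-isomorphism. In particular, $\ker\rho=\omega_Y$ and $\cD/\rho\cJ=\cH$.
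\item If $Y$ is normal, then $H^1(\omega_Y)=0$. Moreover, $H^1(\OO_Y)=0$ if and only if $a(E)\ge0$ for all exceptional curves $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Grothendieck duality and local duality give
\[
\Ext^1_F(\cF,\dc)=H^1_\mm\bigl(\mathbf{R}\Hom_R(\mathbf{R}f_*\cF,\omega_R)\bigr)=H^1(Y,\cF)^*.
\]
The sequence is then that of $\Ext$ with supports. For a sheaf $\cF$, the left side is $\Hom(\cF,\cD)$ by the definition of $\cD$.

(2) The trace $\mathbf{R}f_*\dc\to\omega_R$ is the identity over $U$. So $H^1(Y,\dc)\to H^1(U,\omega_U)$ factors through $H^1(X,\omega_R)=0$. Hence $H^0(\cD)=H^1_F(Y,\dc)$ surjects onto $H^1(\dc)$. The latter surjects onto $H^0(\cH)$ because $H^2(\omega_Y)=0$. The inclusion $[\cJ\to\cD]\subset\cI^\bullet$ is clearly bijective on cohomology in degree $0$ and injective in degree $1$, and we have just proved surjectivity in degree $1$. Finally, $H^1(\omega_Y)\to H^1(\cJ)\subset H^1(U,\omega_U)$ factors through $H^1(\dc)$ and is therefore zero. This gives the third surjection.

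(3) The first assertion is the Grauert--Riemenschneider theorem, proved for normal surfaces in any characteristic in \cite[Theorem~2.3]{Li2}. By (1) and (2) it gives $H^1(\OO_Y)^*=H^0(\cJ/\omega_Y)=\omega_R/H^0(\omega_Y)$. The second assertion follows because $\omega_Y$ is reflexive.
\end{proof}

\subsection{Degeneracy divisors}
Let $\cE$ be a locally free sheaf of rank $r\geq1$ on a modification $Y$, generated by a finite-dimensional $k$-space $V$ mapping to $H^0(\cE)$. At each point of the curve $F$, the dependent $(r-1)$-tuples have codimension at least two in $V^{r-1}$. So a general tuple gives an exact sequence
\begin{equation}\label{eq:det}
0\to\OO_Y^{r-1}\to\cE\to\det\cE\to0 .
\end{equation}
For $s=(s_1,\dots,s_r)\in V^r$, let $D_s$ be the zero scheme of $s_1\wedge\dots\wedge s_r$. We call $s$ \emph{admissible} if $D_s$ contains no exceptional curve. In this case there is an exact sequence
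\begin{equation}\label{eq:deg}
0\to\OO_Y^r\xrightarrow{\ s\ }\cE\to\cA_s\to0,
\end{equation}
and the support of $\cA_s$ is the affine scheme $D_s$.

\begin{lemma}\label{lem:adm}
Suppose that $\det\cE$ is ample.
\begin{enumerate}
\item There are admissible $s$ with $D_s$ missing any given finite subset of $F$, and admissible $s$ with $D_s$ containing any given closed point of $F$.
\item Let $T_s$ be a linear map between two fixed $k$-spaces of the same finite dimension, depending linearly on $s\in V^r$. If $T_s$ is surjective for all admissible $s$, then both spaces are zero.
\end{enumerate}
\end{lemma}
\begin{proof}
For a closed point $y\in F$, the value of $s_1\wedge\dots\wedge s_r$ at $y$ is a polynomial $\delta_y$ on $V^r$. It is a generic determinant composed with a linear surjection, so it is irreducible. It determines the kernel $V_y$ of $V\to\cE\otimes k(y)$. As $\cE$ is not trivial on any exceptional curve, each such curve contains points $y,y'$ with $V_y\ne V_{y'}$. Thus the non-admissible $s$ lie in a finite union of sets $\{\delta_y=\delta_{y'}=0\}$ of codimension two. Hence a general $s$ is admissible, and every hypersurface of $V^r$ contains an admissible $s$. This gives (1). If the spaces in (2) were non-zero, $\det T_s$ would be a polynomial vanishing at $s=0$, hence on a hypersurface, hence at an admissible $s$.
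\end{proof}

\section{Modifications which are blow-ups}\label{sec:which}
In this section we prove Theorem~\ref{thI:which}. We begin with arbitrary modifications, since non-normal ones are needed in \S~\ref{sec:normal}.

\begin{theorem}\label{th:all}
For a modification $Y\to X$ the following are equivalent:
\begin{enumerate}
\item $Y=\Bl_M(X)$ for some reflexive module $M$;
\item there is a morphism $u\colon\dc\to\cW$ in the derived category of $Y$ which is the identity over $U$ and satisfies $H^1(Y,u)=0$.
\end{enumerate}
In this case $\omega_Y\subset\cW$, and for any ample $\cL$ and all $n\gg0$ one can choose $M$ with $\det M_Y\cong\cL^{n}$.
\end{theorem}
\begin{proof}
Assume (2). Taking cohomology sheaves in degree $0$ gives $\omega_Y\subset\cW$. Replace $\cL$ by a high power. Then $\cL$ is very ample, and $H^0(\cL)\otimes\omega_R\to H^0(\cL\otimes\cW)$ is surjective by Serre vanishing. Let $V$ be a finite-dimensional $k$-space generating the $R$-module $H^0(\cL)$, and define the locally free sheaf $\cN$ by
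\[
0\to\cN\to V\otimes\OO_Y\to\cL\to0 .
\]
By the choice of $\cL$, the map $H^1(\cN\otimes\cW)\to V\otimes H^1(\cW)$ is injective. As $H^1(u)=0$, it follows that
\begin{equation}\label{eq:zero}
H^1(\cN\otimes\dc)\to H^1(\cN\otimes\cW)\quad\text{is zero.}
\end{equation}
Let $\sigma\in H^0(U,\cN^\vee)=\Hom(\cN|_U\otimes\omega_U,\omega_U)$. By Lemma~\ref{lem:dual}(1), $\sigma$ defines an element of $H^1(\cN\otimes\cW)^*$. Its image in $H^1(\cN\otimes\dc)^*$ is the obstruction to extending $\sigma$ to an element of $\Hom(\cN\otimes\dc,\dc)=H^0(Y,\cN^\vee)$. The obstruction vanishes by \eqref{eq:zero}. Therefore
\[
M:=H^0(Y,\cN^\vee)=H^0(U,\cN^\vee)
\]
is reflexive. Since $V^*$ generates $\cN^\vee$, we have $M_Y=\cN^\vee$ and $\det M_Y\cong\cL$. We get a surjective birational morphism $g\colon Y\to B:=\Bl_M(X)$. The sheaf $M_B$ is generated by $V^*$, because its pull-back is. It has rank $\dim V-1$, so it defines a morphism $B\to X\times\PP(V)$. The composite with $g$ is the closed embedding given by $\cL$. Hence $g$ is a closed embedding, and so an isomorphism. This proves (1).

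Now assume (1). Choose a finite-dimensional $V\subset M$ generating $M$, and let $S$ be the kernel of $V\otimes R\to M$. Let $\cE$ be the dual of the kernel of $V\otimes\OO_Y\to M_Y$, and $e$ its rank. Then $V^*$ generates $\cE$, and $\det\cE\cong\det M_Y$ is ample. We have $H^0(U,\cE\otimes\omega_U)=\Hom_R(S,\omega_R)$ and $\Ext^1_R(M,\omega_R)=0$. Hence
\begin{equation}\label{eq:key}
H^0(\cE\otimes\cJ)=V^*\cdot\omega_R=H^0(\cE\otimes\cW).
\end{equation}
Let $s\in(V^*)^e$ be admissible. By \eqref{eq:deg}, $s$ maps $H^1(\omega_Y)^e$ onto $H^1(\cE\otimes\omega_Y)$. Consider the sequence $0\to\omega_Y\to\cJ\to\rho\cJ\to0$ tensored with $\cE$. Lemma~\ref{lem:dual}(2) and \eqref{eq:key} give
\begin{equation}\label{eq:b}
H^0(\cE\otimes\rho\cJ)=s\cdot H^0(\rho\cJ)^e+\rho(V^*\cdot\omega_R).
\end{equation}
If $D_s$ misses the support of $\cH$, then $s\cdot H^0(\cD)^e$ surjects onto $H^0(\cE\otimes\cH)$. For such $s$ we deduce
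\begin{equation}\label{eq:a}
H^0(\cE\otimes\cD)=s\cdot H^0(\cD)^e+\rho(V^*\cdot\omega_R).
\end{equation}
Let $\cD^0\subset\cD$ be the subsheaf generated by the finite-dimensional space $H^0(\cD)=H^1(\OO_Y)^*$. It contains $\rho\cW$. Put $\cP:=\cD^0/\rho\cW$, and let $P\subset H^0(\cP)$ be the image of $H^0(\cD)$. We proceed in four steps.

\emph{Step 1: $\cP$ has finite support and $P=H^0(\cP)$.}
Take $s$ as in \eqref{eq:a}. The open set $Y_s=Y\setminus D_s$ is the intersection of $Y=\Bl_M(X)$ with a standard chart of the Grassmannian over $X$. So it is affine, and its ring is generated over $R$ by the coefficients $c_i$ in the expressions $v=\sum c_is_i$, for $v\in V^*$. Given $p\in P$, \eqref{eq:a} yields $v\otimes p=\sum s_i\otimes p_i$ with $p_i\in P$. This says that $c_ip=p_i$ on $Y_s$. Thus the image of $P$ in $H^0(Y_s,\cP)$ is an $\OO(Y_s)$-submodule. Since $P$ generates $\cP$, the map $P\to H^0(Y_s,\cP)$ is surjective. As $P$ is finite-dimensional and $F\cap D_s$ is finite, $\cP$ has finite support. Choosing $D_s$ to miss this support as well, we get $P=H^0(\cP)$.

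\emph{Step 2: $\rho^{-1}(\cD^0)=\cW+\omega_Y$.}
We must show that $\cP_0:=\ker(\cP\to\cH)$ is zero. By Step 1 we have $H^0(\cE\otimes\cP)=V^*\cdot P$. So any section of $\cE\otimes\cP_0$ lifts to a section of $\cE\otimes\cD^0$. The lift has zero image in $\cE\otimes\cH$, so it lies in $H^0(\cE\otimes\rho\cJ)$. By \eqref{eq:b}, the map $s\colon\cP_0^e\to\cE\otimes\cP_0$ is therefore surjective for \emph{every} admissible $s$. That is, $\cA_s\otimes\cP_0=0$. By Lemma~\ref{lem:adm}(1) we can make $D_s$ pass through any closed point. Hence $\cP_0=0$.

\emph{Step 3: construction of $u$.}
Put $\cW':=\cW+\omega_Y$. The map $\cJ/\cW'\to\cD/\cD^0$ is injective by Step~2, and surjective because $\cD^0\to\cH$ is surjective. So the subcomplex $[\cW'\to\cD^0]$ of $[\cJ\to\cD]$ represents $\dc$. Projection to its first term is a morphism $u\colon\dc\to\cW'$ which is the identity over $U$. In the exact sequence
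\[
H^0(\cD^0)\to H^1(\dc)\to H^1(\cW')
\]
the first map is surjective by Lemma~\ref{lem:dual}(2). Thus $H^1(u)=0$. In particular, $H^1(\omega_Y)\to H^1(\cW')$ is zero.

\emph{Step 4: $\cW'=\cW$.}
Put $\cQ=\cW'/\cW$ and let $s$ be admissible. The sequence \eqref{eq:deg} stays exact after tensoring with the torsion-free sheaves $\omega_Y$ and $\cW'$. Take $\alpha\in H^0(\cA_s\otimes\omega_Y)$. By Step 3, its image in $H^0(\cA_s\otimes\cW')$ has zero coboundary, so it lifts to $H^0(\cE\otimes\cW')$. This space equals $H^0(\cE\otimes\cW)$ by \eqref{eq:key}. Hence $\alpha$ maps to zero in $\cA_s\otimes\cQ$. But $\cA_s\otimes\omega_Y\to\cA_s\otimes\cQ$ is a surjection of sheaves with affine support. So $\cA_s\otimes\cQ=0$, and $\cQ=0$ by Lemma~\ref{lem:adm}(1).
\end{proof}

Suppose that $Y$ is Cohen--Macaulay and $H^1(\omega_Y)=0$. Then condition (2) just says that $\omega_Y\subset\cW$. The next lemma allows us to check this inclusion at the generic points of $F$.

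\begin{lemma}\label{lem:generic}
Let $Y$ be a Cohen--Macaulay modification with $H^1(\omega_Y)=0$. Suppose that every generic point $\eta$ of $F$ has the following property:
\begin{equation}\label{eq:dagger}
\text{if $\gamma\in K$ and $\gamma\,\omega_R\subset\omega_R+\omega_{Y,\eta}$, then $\gamma\,(\cW_\eta\cap\omega_{Y,\eta})\subset\omega_{Y,\eta}$.}
\end{equation}
Then $\cQ:=\omega_Y/(\omega_Y\cap\cW)$ satisfies $H^0(\cQ)=H^1(\cQ)=0$. Property \eqref{eq:dagger} holds if $\cW_\eta\subset\omega_{Y,\eta}$, and also if $Y$ is normal at $\eta$.
\end{lemma}
\begin{proof}
We have $H^1(\cQ)=0$ because $H^1(\omega_Y)=0$. The hypotheses give $\cD=\cJ/\omega_Y$ and $H^0(\cD)=\rho(\omega_R)$. Let $\psi\colon\cW\to\cD$ be any homomorphism. The module $\cW_\eta$ is maximal Cohen--Macaulay, so $\Ext^1(\cW_\eta,\omega_{Y,\eta})=0$. Hence $\psi_\eta$ lifts to a map $\cW_\eta\to\cJ_\eta=\omega_R\otimes K$, which is multiplication by some $\gamma\in K$. Since $\psi(\omega_R)\subset H^0(\cD)=\rho(\omega_R)$, we have $\gamma\,\omega_R\subset\omega_R+\omega_{Y,\eta}$. By \eqref{eq:dagger}, $\psi$ vanishes on $\omega_Y\cap\cW$ at each $\eta$, and hence everywhere. By Lemma~\ref{lem:dual}(1), the map $H^1(\omega_Y\cap\cW)\to H^1(\cW)$ is therefore zero.

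Now consider the sequence
\[
0\to\cW\to\cW+\omega_Y\to\cQ\to0 .
\]
Its first two terms have the same global sections, namely $\omega_R$. So the coboundary $H^0(\cQ)\to H^1(\cW)$ is injective. It factors through $H^1(\omega_Y\cap\cW)$, whence $H^0(\cQ)=0$.

For the last assertion take $\gamma$ as in \eqref{eq:dagger}, so that $\gamma\cW_\eta\subset\cW_\eta+\omega_{Y,\eta}$. If $\cW_\eta\subset\omega_{Y,\eta}$, we are done. If this fails and $\OO_{Y,\eta}$ is a discrete valuation ring, then $\omega_{Y,\eta}\subset\cW_\eta$. Thus $\gamma\cW_\eta\subset\cW_\eta$ and $\gamma\in\OO_{Y,\eta}$.
\end{proof}

\begin{theorem}\label{th:partial}
For a partial resolution $Y\to X$ the following are equivalent:
\begin{enumerate}
\item $Y=\Bl_M(X)$ for some reflexive module $M$;
\item $Y=\NBl_M(X)$ for some reflexive module $M$;
\item $a(E)\le0$ for every exceptional curve $E$ of $Y$;
\item $\omega_Y\subset\omega_R\cdot\OO_Y$.
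\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Assume (2), and let $\nu\colon Y\to B=\Bl_M(X)$ be the normalization. The trace map and Theorem~\ref{th:all} give $\nu_*\omega_Y\subset\omega_B\subset\cW_B\subset\nu_*\cW_Y$, which implies (3). If (3) holds, the sheaf $\cQ$ of Lemma~\ref{lem:generic} has finite support and no sections. So it vanishes, which is (4). Finally, (4) implies (1) by Theorem~\ref{th:all} and Lemma~\ref{lem:dual}(3).
\end{proof}

\begin{corollary}\label{cor:min}
Every partial resolution dominated by the minimal resolution, and in particular the minimal resolution itself, is the blow-up of $X$ at a reflexive module.
\end{corollary}
\begin{proof}
By Theorem~\ref{th:partial} it is enough to prove that $\cQ=0$ on the minimal resolution $Y$. Write $\cQ=\omega_Y\otimes\OO_Z$, where $Z$ is a subscheme supported on $F$. Since $H^0(\cQ)=0$, the scheme $Z$ has no isolated or embedded points, so it is an effective divisor. By Lemma~\ref{lem:generic} and Riemann--Roch,
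\[
0=\chi(\cQ)=\tfrac12\,(K_Y\cdot Z-Z^2).
\]
As $K_Y$ is nef and the intersection form is negative definite, $Z=0$.
\end{proof}

\section{Normality of the blow-up}\label{sec:normal}
In this section we prove Theorem~\ref{thI:normal} and derive the McKay correspondence. First we show that every exceptional curve with $a(E)<0$ gives rise to a non-normal blow-up.

\begin{proposition}\label{prop:pinch}
Let $Y$ be a partial resolution satisfying the conditions of Theorem~\ref{th:partial}, and let $E$ be an exceptional curve with $a(E)<0$. Then there is a reflexive module $N$ such that $\NBl_N(X)=Y$ and $\Bl_N(X)$ is not normal along the image of $E$.
\end{proposition}
\begin{proof}
Let $\varphi\colon E\to\PP^1$ be a finite morphism of degree at least two, to be specified later. Let $\nu\colon Y\to Y'$ be the pinching of $Y$ along $\varphi$ \cite[Th\'eor\`eme~5.4]{Fe}. Thus $\nu$ is finite, it is an isomorphism outside $E$, it restricts to $\varphi$ on $E$, and $\OO_{Y'}\subset\nu_*\OO_Y$ consists of the functions whose restriction to $E$ comes from $\PP^1$. The scheme $Y'$ is of finite type over $X$ by the Artin--Tate lemma, and proper because $Y$ is. So it is a modification with normalization $Y$, and it is not normal along $\PP^1$. We will show that $Y'$ is a blow-up at a reflexive module.

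There is an exact sequence
\[
0\to\OO_{Y'}\to\nu_*\OO_Y\to\cT\to0,\qquad\cT:=\varphi_*\OO_E/\OO_{\PP^1}.
\]
The sheaf $\cT$ is locally free on $\PP^1$, so $Y'$ is Cohen--Macaulay. Dualizing the inclusions $\nu_*\OO_Y(-E)\subset\OO_{Y'}\subset\nu_*\OO_Y$, we get $\nu_*\omega_Y\subset\omega_{Y'}\subset\nu_*\omega_Y(E)$. Here $\omega_Y(E)/\omega_Y=\omega_E$, and
\begin{equation}\label{eq:trace}
\omega_{Y'}/\nu_*\omega_Y=\cT^\vee\otimes\omega_{\PP^1}=\ker(\mathrm{tr}\colon\varphi_*\omega_E\to\omega_{\PP^1}).
\end{equation}
Since $H^0(\cT)=0$, this sheaf has no $H^1$. Hence $H^1(\omega_{Y'})=0$.

Let $A$ be the local ring of $Y$ at the generic point of $E$, and $t$ a uniformizer. The local ring $A'$ of $Y'$ at the generic point $\eta$ of $\PP^1$ is the inverse image of $k(\PP^1)\subset k(E)$ in $A$. Write $\omega_A$ and $\omega_{A'}$ for the stalks of $\omega_Y$ and $\omega_{Y'}$. Put $W=A'\omega_R$ and $a=a(E)$. As $tA\subset A'$, we have
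\begin{equation}\label{eq:sandwich}
t^{a+1}\omega_A\subset W\subset t^a\omega_A,\qquad\omega_A\subset\omega_{A'}\subset t^{-1}\omega_A .
\end{equation}
At the generic points of its other exceptional curves, $Y'$ is normal and $\omega_{Y'}\subset\cW_{Y'}$. By Lemma~\ref{lem:generic} and Theorem~\ref{th:all}, it remains to choose $\varphi$ so that $\omega_{A'}\subset W$ and \eqref{eq:dagger} holds at $\eta$.

\emph{Case $a\le-2$.} Any $\varphi$ will do. The inclusion $\omega_{A'}\subset W$ follows from \eqref{eq:sandwich}. Suppose that $\gamma\,\omega_R\subset\omega_R+\omega_{A'}$. Then $\gamma$ preserves $A\omega_R=t^a\omega_A$, so $\gamma\in A$. Let $\Lambda$ be the image of $\omega_R$ in $t^a\omega_A/t^{a+1}\omega_A\cong k(E)$. It is a non-zero quotient of $\omega_R/\mm\omega_R$, hence finite-dimensional over $k$. As $\omega_{A'}\subset t^{a+1}\omega_A$, the class $\bar\gamma\in k(E)$ preserves $\Lambda$. So $\bar\gamma$ is algebraic over $k$, that is, $\bar\gamma\in k$. Thus $\gamma\in A'$, which proves \eqref{eq:dagger}.

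\emph{Case $a=-1$.} Let $C$ be the exceptional curve of $Y_E$ and $g$ its arithmetic genus. By Lemma~\ref{lem:dual}(3), the map
\[
\omega_R=H^0(\omega_{Y_E}(C))\to H^0(\omega_C)
\]
is surjective. It is non-zero since $a=-1$, so $g\ge1$. Choose $g+1$ general smooth points of $C$. Any $g$ of them form a divisor with $h^0=1$ and $h^1=0$. So their sum moves in a complete pencil without base points. Let $\bar\varphi\colon C\to\PP^1$ be the corresponding map, of degree $g+1$, and let $\varphi$ be its composite with $E\to C$.

As the pencil is complete, $\bar\cT:=\bar\varphi_*\OO_C/\OO_{\PP^1}$ satisfies $H^0(\bar\cT(1))=0$. So its summands have degree at most $-2$, and
\[
\bar\cT^\vee\otimes\omega_{\PP^1}=\ker(\mathrm{tr}\colon\bar\varphi_*\omega_C\to\omega_{\PP^1})
\]
is globally generated. Its space of sections is all of $H^0(\omega_C)$, because $H^0(\omega_{\PP^1})=0$. The contraction $Y\to Y_E$ is an isomorphism at the generic point of $E$, so by \eqref{eq:trace} the generic stalk of this sheaf is $\omega_{A'}/\omega_A$. Therefore the image of $\omega_R$ in $t^{-1}\omega_A/\omega_A$ lies in $\omega_{A'}/\omega_A$ and spans it over $k(\PP^1)$. Since $\omega_A\subset W$ by \eqref{eq:sandwich}, we conclude that $W=\omega_{A'}$. This also gives \eqref{eq:dagger}, by the last assertion of Lemma~\ref{lem:generic}.
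\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:normal}
Let $M$ be a non-free reflexive module of rank $r$, let $\cM$ be its full sheaf on the minimal adapted resolution $\Rs$, and put $Y=\NBl_M(X)$. The following are equivalent:
\begin{enumerate}
\item $h^1(\Rs,\cM)=rp_g$;
\item $a(E)=0$ for every exceptional curve $E\subset\Rs$ with $c_1(\cM)\cdot E\ne0$;
\item $H^1(Y,\OO_Y)=0$;
\item $\Bl_N(X)$ is normal for every reflexive module $N$ with $\NBl_N(X)=Y$.
\end{enumerate}
These conditions hold if $M$ is special. If $X$ is Gorenstein, they hold only if $M$ is special.
\end{theorem}
\begin{proof}
The curves in (2) are the exceptional curves of $Y$, and they satisfy $a(E)\le0$ by Theorem~\ref{th:partial}. So (2) and (3) are equivalent by Lemma~\ref{lem:dual}(3), and (4) implies (2) by Proposition~\ref{prop:pinch}.

By \eqref{eq:leray}, condition (1) says that $h^1(M_Y)=r\,h^1(\OO_Y)$. Fix a finite-dimensional $V\subset M$ generating $M$. Each $s\in V^r$ induces maps
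\begin{equation}\label{eq:two}
H^1(\OO_Y)^r\to H^1(M_Y)\qquad\text{and}\qquad H^1(M_Y^\vee)\to H^1(\OO_Y)^r,
\end{equation}
which depend linearly on $s$. For admissible $s$ both are surjective, because the cokernels of $s$ and of its transpose have affine support. The first map shows that (3) implies (1). By Lemma~\ref{lem:adm}(2), it also shows that (1) implies (3). If $M$ is special, the source and target of the second map have the same dimension by Lemma~\ref{lem:special}. So Lemma~\ref{lem:adm}(2) gives (3) again.

Now assume (3), and let $N$ be as in (4). The line bundle $\cL=\det N_Y$ is ample and globally generated. By \eqref{eq:det} and (3), every section of $\cL$ is an exterior product of elements of $H^0(N_Y)=N$. Thus $\|N\|=H^0(\cL)$. Generators of this module give a sequence $0\to\cN\to\OO_Y^m\to\cL\to0$, and $H^1(\cN)=0$ by (3). For $n\ge0$ the sheaf $\cN\otimes\cL^n$ is a quotient of a sum of copies of $\cN$, so it has no $H^1$. Hence $H^0(\cL)\otimes H^0(\cL^n)\to H^0(\cL^{n+1})$ is surjective, and
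\[
\Bl_N(X)=\Proj\bigoplus_{n\ge0}\|N\|^n=\Proj\bigoplus_{n\ge0}H^0(Y,\cL^n)=Y .
\]
This proves (4).

Finally, assume that the conditions hold. Then $\cW\subset\omega_Y$ by (2), so Theorem~\ref{th:partial} gives
\begin{equation}\label{eq:crepant}
\omega_Y=\omega_R\cdot\OO_Y .
\end{equation}
If $X$ is Gorenstein, then $\omega_Y\cong\OO_Y$. Consider the sequence $0\to M_Y\to M_Y\otimes\cJ\to M_Y\otimes\cD\to0$. Its first two terms have the same sections, namely $M$, and $H^1(M_Y)=0$ by \eqref{eq:two}. So $H^1(M_Y^\vee)^*=H^0(M_Y\otimes\cD)=0$, and $M$ is special by Lemma~\ref{lem:special}.
\end{proof}

\begin{corollary}\label{cor:sing}
Suppose that $M$ satisfies the conditions of Theorem~\ref{th:normal}. Then $\Bl_M(X)$ is normal, its Cohen--Macaulay type at each point is at most that of $X$, and the geometric genera of its singular points add up to $p_g$.
\end{corollary}
\begin{proof}
Use (4), then \eqref{eq:crepant}, and then (3) together with the Leray spectral sequence.
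\end{proof}

\begin{remark}\label{rem:sharp}
Suppose that the conditions of Theorem~\ref{th:normal} fail. Let $\nu\colon Y\to Y'$ be as in the proof of Proposition~\ref{prop:pinch}, and let $\cL$ be a high power of an ample line bundle on $Y'$. Theorem~\ref{th:all} gives reflexive modules $N,N'$ with $\Bl_N(X)=Y$, $\Bl_{N'}(X)=Y'$ and $\det N_Y\cong\det N'_Y\cong\nu^*\cL$. After adding free summands they have the same rank. So the rank and the determinant do not decide normality on such a $Y$.
\end{remark}

\begin{corollary}\label{cor:rational}
If $X$ is rational, then $\Bl_M(X)$ is normal for every reflexive $M$. If $X$ is not rational, then $\Bl_M(X)$ is non-normal for some indecomposable reflexive $M$.
\end{corollary}
\begin{proof}
If $X$ is rational, condition (3) of Theorem~\ref{th:normal} always holds. Otherwise, by Lemma~\ref{lem:dual}(3), a resolution has an exceptional curve $E$ with $a(E)<0$. Proposition~\ref{prop:pinch}, applied to $Y_E$, gives a non-normal $\Bl_N(X)$ with a single exceptional curve. Let $M$ be a non-free indecomposable summand of $N$. Then $\Bl_N(X)\to\Bl_M(X)$ is finite and birational, so $\Bl_M(X)$ cannot be normal.
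\end{proof}

We turn to the classification of special modules.

\begin{corollary}\label{cor:mckay}
For every prime divisor $E$ over $x$ with $a(E)=0$, there is an indecomposable special module $M_E$ of rank $\ord_E(\mm)$ with $\Bl_{M_E}(X)=Y_E$. Every special module $M$ is the direct sum of a free module and
\[
\bigoplus_E M_E^{\oplus n_E},\qquad n_E=c_1(\cM)\cdot E,
\]
where $E$ runs over the exceptional curves of $\Bl_M(X)$ and $\cM$ is the full sheaf on the minimal adapted resolution. Consequently, $M_E\leftrightarrow E\leftrightarrow Y_E$ are bijections between the following sets:
\begin{enumerate}
\item the isomorphism classes of non-free indecomposable special modules;
\item the prime divisors $E$ over $x$ with $a(E)=0$;
\item the partial resolutions $Y$ with irreducible exceptional curve and $\omega_Y=\omega_R\cdot\OO_Y$.
\end{enumerate}
\end{corollary}
\begin{proof}
The bijection between (2) and (3) follows from Theorem~\ref{th:partial}. Let $a(E)=0$, and put $Y=Y_E$ and $r=\ord_E(\mm)$. Then $H^1(\OO_Y)=0$ and $\omega_Y$ is globally generated. Let $D$ be a regular divisor meeting $F$ transversally at one general point. The ring $\OO_D/\mm\OO_D$ has dimension $r$, so the $R$-module $H^0(\OO_D)$ has $r$ minimal generators. They define an exact sequence
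\[
0\to\cN\to\OO_Y^r\to\OO_D\to0,
\]
in which $\cN$ is locally free, $H^1(\cN)=0$ and $H^0(\cN)\subset\mm R^r$. The dual sequence is
\[
0\to\OO_Y^r\to\cN^\vee\to\OO_D(D)\to0 .
\]
It shows that $\cN^\vee$ is globally generated and has degree one on $F$. As $\omega_Y$ is globally generated, $H^1(\cN\otimes\omega_Y)=0$. So $M_E:=H^0(Y,\cN^\vee)$ equals $H^0(U,\cN^\vee)$ by Lemma~\ref{lem:dual}(1), and it is reflexive. We have $(M_E)_Y=\cN^\vee$. Hence $M_E$ is special by Lemma~\ref{lem:special}. Its normalized blow-up is $Y$, and so is its blow-up by Theorem~\ref{th:normal}.

Suppose that $M_E$ decomposes. Then one summand of $\cN^\vee$ is globally generated of degree zero on $F$. Sections which form a basis of this summand at one point of $F$ do so everywhere, so it is trivial. Thus $\cN$ has a nowhere vanishing section. This is impossible, because $H^0(\cN)\subset\mm R^r$ and $\cN=\OO_Y^r$ at the generic point of $F$. So $M_E$ is indecomposable.

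Now let $M$ be any non-free special module, of rank $m$, and put $Y=\Bl_M(X)$. By Theorem~\ref{th:normal}, $Y$ is normal, $H^1(\OO_Y)=0$, and $a(E)=0$ for all its exceptional curves. The module $N=\bigoplus M_E^{\oplus n_E}$ is special; call its rank $n$. Since $Y$ dominates each $Y_E$, the sheaf $N_Y$ is locally free. It has the same degree as $M_Y$ on every exceptional curve. When $H^1(\OO_Y)=0$, a line bundle of degree zero on all exceptional curves is trivial \cite[Theorem~12.1]{Li}. So $M_Y$ and $N_Y$ have the same determinant $\cL$.

By \eqref{eq:det}, the fibre product $M_Y\times_{\cL}N_Y$ is an extension of $M_Y$ by $\OO_Y^{n-1}$, and also of $N_Y$ by $\OO_Y^{m-1}$. Both extensions split, because $H^1(M_Y^\vee)=H^1(N_Y^\vee)=0$ by Lemma~\ref{lem:special}. Taking sections gives $M\oplus R^{n-1}\cong N\oplus R^{m-1}$. The Krull--Schmidt theorem, which holds as $R$ is Henselian, finishes the proof.
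\end{proof}

\begin{remark}
If $X$ is Gorenstein, $a(E)$ is the order of the Gorenstein form along $E$, and we recover the correspondence of~\cite{BoRo,Ro}. If $X$ is rational, then $\cW=\omega_Y$ on the minimal resolution $Y$, by Corollary~\ref{cor:min} and Lemma~\ref{lem:dual}(3). The divisors with $a(E)=0$ are then the exceptional curves of $Y$, and we recover that of~\cite{Wu}. Blowing up a general point of $E$ produces a divisor $E'$ with $a(E')=a(E)+1$. So every non-rational singularity has infinitely many indecomposable special modules.
\end{remark}

\section{Applications to cones over curves}\label{sec:cones}
In this section we apply the results to singularities which are neither rational nor Gorenstein. Let $C$ be a smooth projective curve of genus $g\ge2$ and $H$ a divisor of degree at least $2g+1$. Let
\[
R=\prod_{n\ge0}H^0(C,nH).
\]
The exceptional curve of the minimal resolution $\Rs$ is $C$, and $\mm\OO_{\Rs}=\OO_{\Rs}(-C)$. We have $\omega_R=\prod_{n\ge0}H^0(K_C+nH)$, and the forms in the $n$-th factor have order $n-1$ along $C$. As $|K_C|$ has no base points, $\cW=\omega_{\Rs}(C)$. In particular $a(C)=-1$.

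\begin{example}
For $p\in C$, let $E_{p,1}$ be the divisor obtained by blowing up $p$. Let $E_{p,n+1}$ be obtained by blowing up the point where $E_{p,n}$ meets the strict transform of $C$. After each of these blow-ups, $\cW$ is still the canonical sheaf twisted by the strict transform of $C$. Every divisor centred at a closed point off this strict transform has $a>0$. So the divisors with $a=0$ are exactly the $E_{p,n}$, and $\ord_{E_{p,n}}(\mm)=n$.

By Corollary~\ref{cor:mckay}, the non-free indecomposable special modules of each rank are parametrized by the points of $C$. By Theorem~\ref{th:partial}, a partial resolution is a blow-up at a reflexive module if and only if its exceptional curves are among $C$ and the $E_{p,n}$. Such a partial resolution is also the normalization of a non-normal blow-up if and only if $C$ is one of its exceptional curves.
\end{example}

The last example shows that the dualizing complex in Theorem~\ref{th:all} need not be a sheaf.

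\begin{example}
Let $g=2$, and let $G$ be a divisor of degree $4$ which is not linearly equivalent to $2K_C$. Then $|G|$ maps $C$ birationally onto a singular plane quartic. The reflexive module $M=\prod_{n\ge0}H^0(G+nH)$ has rank one. It is generated by $H^0(G)$, because multiplication of sections is surjective for two line bundles of degrees at least $2g$ and $2g+1$ \cite[Theorem~6]{Mu}. So $\Bl_M(X)$ is the image of the finite map $\Rs\to X\times\PP^2$ given by $H^0(G)$. The scheme-theoretic fibre of $\Rs$ over $x$ is $C$. Hence $\Rs\to\Bl_M(X)$ is an isomorphism exactly outside the singular points of the quartic. Thus $\Bl_M(X)$ is regular in codimension one but not normal, and so it is not Cohen--Macaulay.
\end{example}

\end{document}
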